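\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Steady hydrostatic Euler flows in a nozzle]{On elementary proofs of
rigidity, existence and uniqueness for steady hydrostatic Euler flows in a
nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrostatic Euler equations model an ideal fluid in a thin domain. Leung,
Wong and Xie proved that their steady solutions in a strip are shear flows if
the speed has a positive lower bound, and that a suitable incoming profile
determines a unique steady flow in a general nozzle. We give short proofs of
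both theorems by calculus alone. In the strip, the angle through which the
velocity turns across a vertical section is the same for all sections, and
Bernoulli's law on a wall forces it to be zero. In the nozzle, the width of a
section is an explicit increasing function of the pressure. The sign conditions
on the incoming profile make this function take every positive value, and
inverting it gives the flow, its uniqueness, its regularity and its far field
behavior.
\end{abstract}

\maketitle

\section{Introduction and main results}

Two questions recur in the theory of steady ideal flows in long channels. One
is whether a flow between parallel walls has to be parallel. For the planar
Euler equations, Hamel and Nadirashvili \cite{HN1} showed that it does when its
speed is bounded away from zero. The other is whether a flow between curved
walls exists and is determined by its state far upstream; see
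\cite{XX,CHWX,LLSX}.

If the channel is thin, then to leading order the pressure does not vary across
it, and one is led to the hydrostatic Euler equations \cite{Lions}. Their steady
form, for a velocity $v=(v_1,v_2)$ and a pressure $p$ in a planar domain
$\Omega$, is
\begin{equation}\label{HE}
\left\{\begin{aligned}
v_1\partial_{x_1}v_1+v_2\partial_{x_2}v_1+\partial_{x_1}p&=0,\\
\partial_{x_2}p&=0,\\
\partial_{x_1}v_1+\partial_{x_2}v_2&=0.
\end{aligned}\right.
\end{equation}
The walls are impermeable: with $\nu$ the unit normal,
\begin{equation}\label{slip}
v\cdot\nu=0\quad\text{on }\partial\Omega.
\end{equation}
We call $(v,p)$ a classical solution if $v\in C(\overline\Omega)$, the
derivatives occurring in \eqref{HE} are continuous in $\Omega$, and
\eqref{HE}--\eqref{slip} hold pointwise.

Leung, Wong and Xie \cite{LWX} answered both questions for \eqref{HE}. Our
purpose is to give simpler proofs of their two theorems. The first is stated in
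\cite[Theorem 1.1]{LWX} for $C^2$ velocities.

\begin{theorem}[Liouville type theorem]\label{thm1}
Let $(v,p)$ be a classical solution in $\Omega_0:=\RR\times(0,1)$ with
$v\in C^1(\overline{\Omega_0})$ and $\epsilon_0:=\inf_{\Omega_0}|v|>0$. Then
$v=(v_1(x_2),0)$ in $\overline{\Omega_0}$.
\end{theorem}

The second theorem concerns the nozzle
\[
\Omega_p:=\{(x_1,x_2):x_1\in\RR,\ s_0(x_1)<x_2<s_1(x_1)\},
\]
with walls $S_i:=\{x_2=s_i(x_1)\}$ and width $s:=s_1-s_0$.

\begin{assumption}\label{ass}
The walls have the following properties.
\begin{enumerate}
\item[(A1)] $s_0$ and $s_1$ have finite $C^2(\RR)$ norm, and $s>0$ on $\RR$.
\item[(A2)] $(s_0,s_1)\to(0,1)$ as $x_1\to-\infty$.
\item[(A3)] $(s_0,s_1)\to(a,a+\sigma)$ as $x_1\to+\infty$, where $a\in\RR$ and
$\sigma>0$.
\end{enumerate}
\end{assumption}

\begin{remark}
This is \cite[Assumption 1.1]{LWX}. Boundedness is understood in the $C^2$ norm,
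as in the remark that follows it there, and the two limits in (A3), which are
interchanged there, are put in order. Taylor's formula gives
$|s_i'(x_1)|\le h^{-1}|s_i(x_1+h)-s_i(x_1)|+h\sup|s_i''|$ for all $h>0$. Hence
\begin{equation}\label{flat}
s_0',\,s_1'\to0\quad\text{as }x_1\to\pm\infty.
\end{equation}
\end{remark}

Let $v_1^-\in C^2([0,1])$ be a positive incoming profile, abbreviated to $U$
below. Put
\[
\varphi^-(y):=\int_0^yU(\eta)\,d\eta,\qquad \mfc:=\varphi^-(1),\qquad
\kappa:=(\varphi^-)^{-1},\qquad f:=U'\circ\kappa\in C^1([0,\mfc]).
\]
The next statement contains \cite[Theorem 1.2]{LWX}.

\begin{theorem}\label{thm2}
Let $\Omega_p$ satisfy Assumption~\ref{ass}, and let $U=v_1^-\in C^2([0,1])$
satisfy
\begin{equation}\label{sign}
U>0\ \text{on }[0,1],\qquad U'(0)\le0\le U'(1).
\end{equation}
\begin{enumerate}[(i)]
\item There is a classical solution $(v,p)\in C^1(\overline{\Omega_p})$ with
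$v_1>0$ in $\overline{\Omega_p}$ such that
\begin{equation}\label{far}
v(x_1,\cdot)\to(v_1^\pm,0)\quad\text{as }x_1\to\pm\infty,
\end{equation}
uniformly on compact subsets of $(0,1)$ upstream and of $(a,a+\sigma)$
downstream.
\item The outgoing profile is
$v_1^+(x_2)=\frac1\sigma(\phi^\infty)'\big(\frac{x_2-a}{\sigma}\big)$, where
$\phi^\infty:[0,1]\to[0,\mfc]$ is the unique $C^2$ solution of
\begin{equation}\label{ODE}
(\phi^\infty)''=\sigma^2f(\phi^\infty),\qquad
\phi^\infty(0)=0,\qquad\phi^\infty(1)=\mfc.
\end{equation}
\item Up to a constant in $p$, there is no other classical solution with
\begin{equation}\label{class}
v_1>0\ \text{in }\overline{\Omega_p},\qquad
\lim_{x_1\to-\infty}v_1(x_1,y)=U(y)\ \text{ for each }y\in(0,1).
\end{equation}
\end{enumerate}
\end{theorem}

We now describe the earlier work and what is taken from it.

The only previous proofs of these theorems that we know are those of
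\cite{LWX}. They rest on the equation $\partial_{x_2}^2\varphi=f(\varphi)$ for
the stream function. In the strip, an equation of this form is obtained from the
global analysis of streamlines in \cite{HN1}, and a uniqueness theorem of
Berestycki and Nirenberg is applied to it. In the nozzle, the equation is solved
on each section by Schauder's theorem. Uniqueness and nondegeneracy then come
from the Berestycki--Nirenberg theorem, Hopf's lemma and a compactness argument.
Finally, an explicit formula for the streamlines is derived in order to prove
regularity in $x_1$ \cite[Proposition 4.7]{LWX}. Our formula \eqref{solution} is
the same one in other variables.

For the full Euler equations, the flow angle $\theta$ was used to prove rigidity
by Hamel and Nadirashvili \cite{HN2} and by Gui, Xie and Xu \cite{GXX}. Gui, Li,
Xie and Xu \cite{GLXX} combined the identity
$\nabla p=-|v|^2\nabla^\perp\theta$ with elliptic estimates to give a short proof
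of the Hamel--Nadirashvili theorems for bounded flows. Our identity
\eqref{angle} is the horizontal component of theirs, which survives in the
hydrostatic system. Other recent rigidity results for Euler flows in channels
can be found in \cite{GWXY,CFZ}.

The use of Bernoulli's law in streamline (von Mises) coordinates to write the
thickness of a layer as an integral is classical in the hydraulics of shear
flows; see, for instance, \cite{GG,TB}. Xie and Xin \cite{XX} use such an
integral to find the downstream state in a nozzle. The same integral, including
the question of its divergence, occurs in the description of parallel water
flows with vorticity \cite{KK}. We claim no novelty for these formulas, and no
result from the papers above is used in our proofs.

The simplification comes from two observations. First, since $p$ depends only on
$x_1$, the angle identity can be integrated across the strip. This shows that
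$|p'|$ either vanishes identically or has a positive lower bound, and Bernoulli's
law on a wall excludes the latter. No stream function is needed. Second,
\eqref{sign} makes the width integral diverge as the flow approaches stagnation.
The equation ``width $=s(x_1)$'' can therefore be solved for the pressure at the
outset. The explicit formula then defines the solution, and all the preparatory
analysis of the second order equation can be omitted.

Section~\ref{sec2} rewrites the nozzle problem by means of Bernoulli's law.
Section~\ref{sec3}, which can be read on its own, proves Theorem~\ref{thm1}.
Section~\ref{sec4} proves Theorem~\ref{thm2}.

\section{Bernoulli formulation}\label{sec2}

In this section the nozzle problem is reduced to a first order equation on each
vertical section. The sections are intervals, so the second equation of
\eqref{HE} means that $p=p(x_1)$. For such $p$,
\begin{equation}\label{bern}
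v\cdot\nabla\big(\tfrac12v_1^2+p\big)=v_1\,(v\cdot\nabla v_1+p').
\end{equation}
Define the Bernoulli function of the incoming flow by
\[
B(t):=\tfrac12U(\kappa(t))^2,\qquad 0\le t\le\mfc.
\]
Since $\kappa'=1/(U\circ\kappa)$, we have $B'=f$. Consider the following problem
for a pair $\varphi(x_1,x_2)$, $p(x_1)$:
\begin{equation}\label{BP}
\left\{\begin{aligned}
&\tfrac12(\partial_{x_2}\varphi)^2+p=B(\varphi),\quad
\partial_{x_2}\varphi>0\quad\text{in }\overline{\Omega_p},\\
&\varphi=0\ \text{ on }S_0,\qquad\varphi=\mfc\ \text{ on }S_1.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{equiv}
Let $\Omega_p$ satisfy Assumption~\ref{ass}, and let $U\in C^2([0,1])$ be
positive.
\begin{enumerate}[(i)]
\item If $\varphi\in C^2(\overline{\Omega_p})$ and $p\in C^1(\RR)$ solve
\eqref{BP}, then $v:=(\partial_{x_2}\varphi,-\partial_{x_1}\varphi)$ and $p$ form
a classical solution.
\item If a classical solution satisfies \eqref{class}, then its stream function
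and its pressure solve \eqref{BP} after constants are added to them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The field $v$ is divergence free, and it is tangent to the walls because
$\varphi$ is constant on each of them. The left side of \eqref{bern} equals
$v\cdot\nabla(B(\varphi))=0$. As $v_1>0$, the first equation of \eqref{HE}
follows.

(ii) By incompressibility and \eqref{slip}, there is a stream function
$\varphi\in C^1(\overline{\Omega_p})$ with $\nabla\varphi=(-v_2,v_1)$ that
vanishes on $S_0$ and equals a constant $m$ on $S_1$. Since
$\partial_{x_2}\varphi>0$, each level set $\{\varphi=t\}$, $0<t<m$, is a $C^1$
graph over the whole $x_1$-axis, and $v$ is tangent to it. By \eqref{bern},
$\frac12v_1^2+p$ is constant on this graph. Reading off the constant at $x_1=0$,
we obtain $\widetilde B\in C([0,m])$ such that
\begin{equation}\label{Btilde}
\tfrac12v_1^2+p=\widetilde B(\varphi)
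\end{equation}
in $\Omega_p$, and by continuity in $\overline{\Omega_p}$.

It remains to identify $m$ and $\widetilde B$. For $x_1$ near $-\infty$, compare
\eqref{Btilde} at $(x_1,x_2)$ and at $(x_1,\frac12)$ to get
\[
v_1(x_1,x_2)^2\le v_1(x_1,\tfrac12)^2+4\max|\widetilde B|.
\]
Thus $v_1$ is bounded far upstream, up to the walls. Dominated convergence in
$\varphi(x)=\int_{s_0(x_1)}^{x_2}v_1(x_1,t)\,dt$ now shows that $m=\mfc$ and that
$\varphi(x_1,y)\to\varphi^-(y)$ as $x_1\to-\infty$ for $0<y<1$. Evaluate
\eqref{Btilde} at $(x_1,y)$ and let $x_1\to-\infty$. We see that $p$ has a finite
limit, which we normalize to be zero, and then that
$\widetilde B(\varphi^-(y))=\frac12U(y)^2$. Hence $\widetilde B=B$.
\end{proof}

\section{Liouville type theorem in a strip}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We have $p=p(x_1)$, and \eqref{HE} holds up to the boundary by continuity. The
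closed strip is simply connected and $v$ has no zero in it, so
$v=|v|(\cos\theta,\sin\theta)$ with $\theta\in C^1(\overline{\Omega_0})$. The
third and first equations of \eqref{HE} give
\begin{equation}\label{angle}
|v|^2\partial_{x_2}\theta
=v_1\partial_{x_2}v_2-v_2\partial_{x_2}v_1
=-v_1\partial_{x_1}v_1-v_2\partial_{x_2}v_1
=p'(x_1).
\end{equation}
On each wall $v_2=0$, so $\theta$ takes values in $\pi\mathbb Z$ and is constant
there. Therefore
\begin{equation}\label{turn}
\delta:=\theta(x_1,1)-\theta(x_1,0)=p'(x_1)\int_0^1\frac{dx_2}{|v(x_1,x_2)|^2}
\end{equation}
does not depend on $x_1$.

If $\delta\ne0$, then $p'/\delta\ge\epsilon_0^2$ on $\RR$, so $p$ tends to
$+\infty$ at one end of the strip. But on the wall $x_2=0$ the first equation of
\eqref{HE} says that $\frac12v_1^2+p$ is constant, so $p$ is bounded above.
Hence $\delta=0$ and $p'=0$. By \eqref{angle}, $\theta$ is independent of $x_2$,
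and thus $v_2\equiv0$. Incompressibility gives $\partial_{x_1}v_1\equiv0$.
\end{proof}

\begin{remark}
Suppose only that $v\ne0$ in $\overline{\Omega_0}$, and let
$\mu(x_1):=(\int_0^1|v|^{-2}dx_2)^{-1}$. Then \eqref{turn} reads
$p'=\delta\mu$. The same proof shows that $v$ is a shear flow if
$\int_{-\infty}^0\mu=\int_0^\infty\mu=\infty$, and the converse is clear. For the
non-shear flow $v=e^{x_1}(-\pi\cos\pi x_2,\sin\pi x_2)$ of \cite{HN1,LWX}, one has
$\delta=-\pi$ and $\mu=\pi e^{2x_1}$.
\end{remark}

\section{Flows in a general nozzle}\label{sec4}

Throughout this section $U$ satisfies \eqref{sign}. We first solve \eqref{BP} on
a single section, and then let the section vary. Set
$q_*:=\min B=\frac12\min U^2>0$. For $q<q_*$ and $0\le y\le1$, define
\[
u(q,y):=\sqrt{U(y)^2-2q},\qquad
H(q,y):=\int_0^y\frac{U(\eta)}{u(q,\eta)}\,d\eta,\qquad
W(q):=H(q,1).
\]
On a section where the pressure is $q$, the streamline that enters at height $y$
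will have horizontal velocity $u(q,y)$ and will lie at height $H(q,y)$ above the
lower wall. These functions are $C^2$, and $H(0,y)=y$. Since
$\partial_qH=\int_0^yUu^{-3}\,d\eta$,
\begin{equation}\label{mono}
W'(q)>0,\qquad 0\le\partial_qH(q,y)\le W'(q).
\end{equation}

\begin{lemma}\label{width}
The derivative $U'$ vanishes wherever $U$ attains its minimum, and $W$ is a
$C^2$ diffeomorphism of $(-\infty,q_*)$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $U$ attain its minimum at $y_*$. If $y_*$ is interior, then $U'(y_*)=0$. If
$y_*=0$, then $U'(0)\ge0$ by minimality and $U'(0)\le0$ by \eqref{sign}. The case
$y_*=1$ is symmetric. Taylor's formula now gives
$U(y)^2-2q_*\le C(y-y_*)^2$, whence
\[
W(q)\ge\int_0^1\frac{\min U}{\sqrt{C(y-y_*)^2+2(q_*-q)}}\,dy\to\infty
\quad\text{as }q\uparrow q_*.
\]
Also $W(q)\to0$ as $q\to-\infty$, and $W'>0$.
\end{proof}

\begin{proposition}\label{section}
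For each $\ell>0$, exactly one pair $(q,\psi)\in\RR\times C^1([0,\ell])$ satisfies
\begin{equation}\label{SP}
\tfrac12(\psi')^2+q=B(\psi),\quad\psi'>0\quad\text{on }[0,\ell],\qquad
\psi(0)=0,\quad\psi(\ell)=\mfc.
\end{equation}
It is given by $q=W^{-1}(\ell)$ and $\psi(H(q,y))=\varphi^-(y)$. Moreover,
$\psi'(H(q,y))=u(q,y)$.
\end{proposition}

\begin{proof}
Through the relation $\psi(h(y))=\varphi^-(y)$, the functions $\psi$ with
$\psi'>0$ and the stated boundary values correspond bijectively to the functions
$h\in C^1([0,1])$ with $h'>0$, $h(0)=0$ and $h(1)=\ell$. We have
$\psi'\circ h=U/h'$, so the equation in \eqref{SP} becomes $(U/h')^2=U^2-2q$ on
$[0,1]$. This holds if and only if $q<q_*$ and $h=H(q,\cdot)$. The condition
$h(1)=\ell$ is then $W(q)=\ell$, which has exactly one root by
Lemma~\ref{width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
On the section over $x_1$, problem \eqref{BP} is \eqref{SP} with
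$\ell=s(x_1)$, $q=p(x_1)$ and $\psi(z)=\varphi(x_1,s_0(x_1)+z)$.

\smallskip
\emph{Step 1. Existence and uniqueness.}
By Proposition~\ref{section}, problem \eqref{BP} has exactly one solution,
namely
\begin{equation}\label{solution}
\begin{gathered}
p(x_1)=W^{-1}(s(x_1)),\qquad\varphi(x_1,Y(x_1,y))=\varphi^-(y),\\
\text{where}\quad Y(x_1,y):=s_0(x_1)+H(p(x_1),y).
\end{gathered}
\end{equation}
Lemma~\ref{equiv}(ii) therefore gives the uniqueness in (iii). The functions $p$
and $Y$ are $C^2$, and $\partial_yY>0$, $Y(\cdot,0)=s_0$, $Y(\cdot,1)=s_1$. Thus
$(x_1,y)\mapsto(x_1,Y(x_1,y))$ is a $C^2$ diffeomorphism of $\RR\times[0,1]$ onto
$\overline{\Omega_p}$, and $\varphi\in C^2(\overline{\Omega_p})$.
Lemma~\ref{equiv}(i) yields a classical solution in $C^1(\overline{\Omega_p})$.
Differentiating \eqref{solution}, we find that at the point $(x_1,Y(x_1,y))$,
\begin{equation}\label{velocity}
v_1=u(p,y)>0,\qquad
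\frac{v_2}{v_1}=\partial_{x_1}Y
=s_0'+\frac{\partial_qH(p,y)}{W'(p)}\,(s_1'-s_0').
\end{equation}

\smallskip
\emph{Step 2. Far field behavior.}
As $x_1\to\pm\infty$ we have $p\to q_\pm$, where $q_-:=W^{-1}(1)=0$ and
$q_+:=W^{-1}(\sigma)$. In particular $p$ is bounded, and so is $v_1$. By
\eqref{mono} and \eqref{velocity}, $v_2/v_1$ lies between $s_0'$ and $s_1'$.
Hence $v_2\to0$ uniformly, by \eqref{flat}.

Put $Y^-(y):=y$ and $Y^+(y):=a+H(q_+,y)$. The relation
$v_1^\pm(Y^\pm(y))=u(q_\pm,y)$ holds for the minus sign, and we use it to define
$v_1^+$ on $[a,a+\sigma]$. Uniformly in $y\in[0,1]$, we have
$Y(x_1,y)\to Y^\pm(y)$ and $u(p(x_1),y)\to u(q_\pm,y)$. Let $x_2$ range over a
compact subset of $(0,1)$ or of $(a,a+\sigma)$, respectively. For large $|x_1|$
we can write $x_2=Y(x_1,y)$, and then
\[
|v_1(x)-v_1^\pm(x_2)|\le|u(p(x_1),y)-u(q_\pm,y)|
+|v_1^\pm(Y^\pm(y))-v_1^\pm(Y(x_1,y))|.
\]
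Both terms tend to zero uniformly, because $v_1^\pm$ is uniformly continuous.
This proves \eqref{far} and completes (i).

\smallskip
\emph{Step 3. The downstream equation.}
Let $(q_+,\psi)$ solve \eqref{SP} with $\ell=\sigma$. Then $\psi\in C^2$ and
$v_1^+(x_2)=\psi'(x_2-a)$. Differentiating \eqref{SP} gives $\psi''=f(\psi)$, so
$\phi^\infty(t):=\psi(\sigma t)$ solves \eqref{ODE} and yields the formula in
(ii).

Conversely, let $\phi:[0,1]\to[0,\mfc]$ be any $C^2$ solution of \eqref{ODE},
and put $\chi(z):=\phi(z/\sigma)$. Then $q:=B(\chi)-\frac12(\chi')^2$ is
constant, and $q\le\min B$ because $\chi$ maps onto $[0,\mfc]$. Suppose that
$\chi'(z_0)=0$. Then $B$ attains its minimum at $\chi(z_0)$, so $f(\chi(z_0))=0$
by Lemma~\ref{width}. Since $f$ is Lipschitz, uniqueness for the initial value
problem makes $\chi$ constant, contrary to the boundary conditions. Thus $\chi'$
has no zero, and so it is positive. Hence $(q,\chi)$ solves \eqref{SP}, and
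$\chi=\psi$ by Proposition~\ref{section}. This proves (ii).
\end{proof}

\begin{remark}
If the two inequalities for $U'$ in \eqref{sign} are dropped, then $W$ maps onto
$(0,W_*)$ for some $W_*\in(1,\infty]$, and \eqref{SP} is solvable exactly when
$\ell<W_*$. Step~1 and the upstream half of Step~2 then show that a classical
solution satisfying \eqref{class} exists if and only if $s(x_1)<W_*$ for all
$x_1$. For $U(y)=1+y$, for example, $W_*=\sqrt3$.
\end{remark}

\begin{remark}
The oblique outlets mentioned in \cite{LWX} are covered as well. Step~1 does not
use the behavior of the walls downstream. If $s\to\sigma$ and $s_0',s_1'\to b_1$
as $x_1\to+\infty$, then \eqref{velocity} gives
$v(x_1,Y(x_1,y))\to u(q_+,y)\,(1,b_1)$ uniformly in $y$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CFZ} D. Cao, B. Fan and W. Zhan, \emph{Rigidity of steady ideal flows
with shear boundary conditions}, arXiv:2612.03759.

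\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang and W. Xiang, \emph{Steady
Euler flows with large vorticity and characteristic discontinuities in arbitrary
infinitely long nozzles}, arXiv:1712.08605.

\bibitem{GG} C. Garrett and F. Gerdes, \emph{Hydraulic control of homogeneous
shear flows}, J. Fluid Mech. 475 (2003), 163--172.

\bibitem{GLXX} C. Gui, Q. Li, C. Xie and H. Xu, \emph{Pressure estimates and
classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional
incompressible Euler equations}, arXiv:2609.32647.

\bibitem{GWXY} C. Gui, X. Wang, H. Xu and W. Yang, \emph{A necessary and
sufficient condition for steady Euler flows to be shear flows in an infinite
strip}, arXiv:2611.29514.

\bibitem{GXX} C. Gui, C. Xie and H. Xu, \emph{On a classification of steady
solutions to two-dimensional Euler equations}, arXiv:2405.15327.

\bibitem{HN1} F. Hamel and N. Nadirashvili, \emph{Shear flows of an ideal fluid
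and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017),
590--608.

\bibitem{HN2} F. Hamel and N. Nadirashvili, \emph{A Liouville theorem for the
Euler equations in the plane}, Arch. Ration. Mech. Anal. 233 (2019), 599--642.

\bibitem{KK} V. Kozlov and N. Kuznetsov, \emph{Steady free-surface vortical
flows parallel to the horizontal bottom}, Quart. J. Mech. Appl. Math. 64 (2011),
371--399.

\bibitem{LWX} W. S. Leung, T. K. Wong and C. Xie, \emph{On the characterization,
existence and uniqueness of steady solutions to the hydrostatic Euler equations
in a nozzle}, arXiv:2301.10402.

\bibitem{LLSX} C. Li, Y. L\"u, H. Shahgholian and C. Xie, \emph{Analysis on the
steady Euler flows with stagnation points in an infinitely long nozzle},
arXiv:2203.08375.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol.~1: Incompressible Models}, Oxford University Press, 1996.

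\bibitem{TB} V. M. Teshukov and A. Boudlal, \emph{Subcritical and supercritical
shear flows over an uneven bottom} (Russian), Prikl. Mekh. Tekh. Fiz. 47 (2006),
no.~4.

\bibitem{XX} C. Xie and Z. Xin, \emph{Existence of global steady subsonic Euler
flows through infinitely long nozzles}, SIAM J. Math. Anal. 42 (2010), 751--784.

\end{thebibliography}

\end{document}
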